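\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\KK{{\mathbb K}}
\newcommand\VV{{\mathbb V}}
\newcommand\calL{{\mathcal L}}
\newcommand\calT{{\mathcal T}}
\newcommand\calH{{\mathcal H}}
\newcommand\Grkn{Gr_k(\CC^n)}
\newcommand\fus{\mathit{fusing}}
\newcommand\eqv{\mathit{eq}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\kket[1]{\|#1\rangle}
\newcommand\tile[4]{\begin{array}{rcl}&#2&\\ #1&\square&#3\\ &#4&\end{array}}

\begin{document}

\title{Schubert calculus for strongly separated rank conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson gave a positive formula for the equivariant $K$-class of a subvariety of the Grassmannian defined by rank conditions on intervals of columns. We replace the intervals by an arbitrary strongly separated family of sets of columns, and allow the Schubert basis of any Borel subgroup containing the torus. The resulting \emph{chamber varieties} include the interval positroid varieties and their duals, but need not be positroid varieties, or even normal.

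We give a cancellation-free pipe dream formula for the $K_T$-class pushed forward from a resolution of any chamber variety. This is the class of the structure sheaf when the singularities are rational. In all cases it specializes to a positive formula for the fundamental class in $H^*_T$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction, and statement of results}

\subsection{Chamber varieties}\label{ssec:introchamber}

We work over $\CC$. The diagonal torus $T$ acts on the basis vector $e_i\in\CC^n$ with weight $y_i$. For $W\subseteq[n]=\{1,\dots,n\}$ let $E_W$ be the span of the $e_i$, $i\in W$. If $V\in\Grkn$ is the row span of a matrix, then the columns outside $W$ have rank $k-\dim(V\cap E_W)$.

Two sets $W,W'$ are \defn{strongly separated} \cite{LZ} if all of $W\setminus W'$ is less than all of $W'\setminus W$, or vice versa. Complementing both sets preserves this property. Fix a family of pairwise strongly separated sets, and prescribe $\dim(V\cap E_W)$ for each of its members $W$. We call the closure of an irreducible component of the resulting locus a \defn{chamber variety}. Any two intervals are strongly separated, so the interval positroid varieties of \cite{Kn} are chamber varieties, as are their Grassmann duals.

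These varieties are indexed as follows. A \defn{wiring diagram} consists of $n$ wires running from left to right, any two of which cross at most once. We number them $1,\dots,n$ from bottom to top at the left end, and refer to the horizontal coordinate as time. At each crossing, the wire with the larger number descends. The \defn{chambers} at time $t$ are the sets formed by the $i$ lowest wires, $0\le i\le n$.

A \defn{dot diagram} $\Delta$ is a wiring diagram in which each wire is at each moment \defn{empty} or \defn{full}. Every wire begins empty and ends full, and the state changes only at
\begin{itemize}
\item a \defn{mark}: a point on a single wire, which fills that wire, or
\item a \defn{dot}: a crossing that empties the descending wire (full until then) and fills the ascending wire (empty until then).
\end{itemize}
No two marks or crossings are simultaneous. There are necessarily $n$ marks. The letter $t$ always denotes a time at which there is no mark or crossing, and $f_t(W)$ is the number of wires in $W$ that are full at time $t$.

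Call $\Delta$ \defn{Grassmannian} if its first $k$ marks precede all crossings, its last $n-k$ marks follow all crossings, and in each of these two groups later marks are lower. In that case let
$$\Pi^\circ_\Delta:=\left\{V\in\Grkn\ :\ \dim(V\cap E_W)=f_t(W)\right\},\qquad \Pi_\Delta:=\overline{\Pi^\circ_\Delta},$$
where $t$ runs over the times between the two groups, and $W$ over the chambers at time $t$.

\begin{Proposition}\label{prop:strata}
The chamber varieties are exactly the $\Pi_\Delta$. If $\mu$ is the set of wires carrying the first $k$ marks, then
$$\dim\Pi_\Delta=\#\{i<j: i\notin\mu,\ j\in\mu\}-\#\left\{\begin{array}{c}\text{undotted crossings at which a}\\ \text{full wire descends past an empty one}\end{array}\right\}.$$
\end{Proposition}

For a $T$-invariant subvariety $X$, we write $[X]$ for the $K_T$-class $\sum_i(-1)^i[R^ig_*\mathcal O_Z]$, where $g:Z\to X$ is an equivariant resolution. This is independent of the resolution, and its leading term is the fundamental class of $X$. It equals $[\mathcal O_X]$ if $X$ has rational singularities, as Schubert varieties and positroid varieties do \cite{KLS}.

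Fix \emph{any} total order $\lhd$ on $[n]$, unrelated to the numbering of the wires. Let $B$ be the Borel subgroup that is upper triangular for $\lhd$, and for a $k$-subset $\lambda$ put $X^\lambda:=\overline{B\cdot E_\lambda}$. For $i\lhd j$, so that $y_i-y_j$ is a positive root, let
$$z_{ij}=z_{ji}:=\exp(y_j-y_i).$$
Our goal is to expand $[\Pi_\Delta]$ in the basis $\{[X^\lambda]\}$.

\subsection{Chamber pipe dreams}\label{ssec:dreams}

The \defn{colors} are the marks and dots of $\Delta$, ordered by time. For a set $U$ of colors, write $U_{<c}$ for the set of those earlier than $c$. For $m\in[n]$ let
\begin{itemize}
\item $I_m$ be the set of colors that fill wire $m$,
\item $O_m$ be the set of colors that empty wire $m$, and
\item $S_m$ be the set of colors below wire $m$ that fill a wire $<m$ and empty no wire $\le m$.
\end{itemize}

Draw $n$ rows of squares, numbered from the bottom. Row $m$ has one square $(m,j)$ in each column $j\le m$, and the columns are arranged from West to East in the order $\lhd$. Consecutive squares of a row count as adjacent. Horizontal edges will carry colors, and vertical edges sets of colors. There are three kinds of tiles:
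$$
\underset{\text{\bf crossing}}{\tile{U}{c}{U}{c}}\qquad
\underset{\text{\bf elbows},\ c\ne d}{\tile{U\sqcup\{c\}}{c}{U\sqcup\{d\}}{d}}\qquad
\underset{\text{\bf turn}}{\tile{U\sqcup\{c\}}{c}{U}{}}
$$
A \defn{tiling} $P$ has a turn in each square $(m,m)$, and a crossing or elbows in each other square. Labels of adjacent tiles must agree, and row $m$ must have $S_m\cup I_m$ on its West end and $S_m\cup O_m$ on its East end. Since tiles conserve colors, the labels on the North side of row $n$ form a word $w(P)$ in which each mark occurs once.

The tile at $(m,j)$ has a \defn{weight} and a \defn{charge}. These depend on whether it lies West ($j\lhd m$) or East ($m\lhd j$) of the turn. With $z=z_{mj}$ and $b=|U_{<c}|-|U_{<d}|$, they are
$$
\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{\text{West of the turn}}&\multicolumn{2}{c}{\text{East of the turn}}\\
&\text{weight}&\text{charge}&\text{weight}&\text{charge}\\ \hline
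\text{crossing},\ c\in U&1&0&1-z&0\\
\text{crossing},\ c\notin U&1-z&0&1&0\\
\text{elbows},\ c>d&1&b&z&b+1\\
\text{elbows},\ c<d&z&b&1&b-1
\end{array}
$$
A turn has weight $1$ and charge $|U_{<c}|$. The tiles of weight $1-z$ are called \defn{equivariant}. Let $\eqv(P)$ be their number, let $wt_K(P)$ be the product of all the weights, and put
$$\gamma_m:=\sum_{c\in I_m}|(S_m)_{<c}|-\sum_{c\in O_m}|(S_m)_{<c}|,\qquad
\fus(P):=\sum_m\gamma_m-\sum_{\text{tiles}}\text{charge}.$$

Now let $\Delta$ be Grassmannian, and let $\lambda(P)$ be the set of columns in which $w(P)$ has one of the first $k$ marks. A tiling $P$ is a \defn{chamber pipe dream} if
\begin{itemize}
\item the first $k$ marks occur in decreasing order in $w(P)$, as do the last $n-k$, and
\item $\fus(P)=\dim\Pi_\Delta+\eqv(P)-\dim X^{\lambda(P)}$.
\end{itemize}

\subsection{The formul\ae}

\begin{Theorem}\label{thm:KT}
For every chamber variety $\Pi_\Delta$ and every order $\lhd$,
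$$[\Pi_\Delta]=\sum_P(-1)^{\fus(P)}\,wt_K(P)\ [X^{\lambda(P)}]\qquad\text{in }K_T(\Grkn),$$
where $P$ runs over the chamber pipe dreams. Each coefficient $(-1)^{\fus(P)}wt_K(P)$ is $(-1)^{\dim\Pi_\Delta-\dim X^{\lambda(P)}}$ times a polynomial with nonnegative integer coefficients in the $\exp(-\alpha)-1$, for $\alpha$ the simple roots of $B$.
\end{Theorem}

Thus every summand has the positivity of \cite{AGM}, and nothing cancels. Passing to cohomology, where no resolution is needed to define the class, we get the following.

\begin{Theorem}\label{thm:HT}
Every chamber pipe dream has $\fus(P)\ge0$. The fundamental class of $\Pi_\Delta$ in $H^*_T(\Grkn)$ is
$$\sum_{P:\ \fus(P)=0}\ \Big(\prod(y_i-y_j)\Big)\,[X^{\lambda(P)}].$$
The product is over the equivariant tiles of $P$, and $i\lhd j$ are the two coordinates of the tile.
\end{Theorem}

As an example, take the variety of $2$-planes meeting both $E_{\{1,2\}}$ and $E_{\{3,4\}}$. In its diagram wires $3,4$ cross wires $1,2$, there are no dots, and the marks $\mathsf A<\mathsf B<\mathsf C<\mathsf D$ lie on wires $4,2,1,3$ respectively. So $S_2=\{\mathsf C\}$, $S_3=\{\mathsf B\}$ and $S_4=\{\mathsf B,\mathsf D\}$. Let $\lhd$ be the usual order. The North sides of rows $1$ and $2$ must read $\mathsf C$ and $\mathsf{CB}$, and there are six chamber pipe dreams:
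$$
\begin{array}{cc|ccc}
\text{row }3&\text{row }4&\lambda&\fus&wt_K\\ \hline
\mathsf{DBC}&\mathsf{DBCA}&24&0&1-z_{34}\\
\mathsf{CBD}&\mathsf{DBCA}&24&0&(1-z_{13})z_{34}\\
\mathsf{DBC}&\mathsf{DBAC}&23&0&z_{34}\\
\mathsf{CBD}&\mathsf{DBAC}&23&1&(1-z_{13})z_{34}\\
\mathsf{BCD}&\mathsf{BDCA}&14&0&z_{13}z_{34}\\
\mathsf{BCD}&\mathsf{BDAC}&13&1&z_{13}z_{34}
\end{array}
$$
They add up to $(1-z_{14})[X^{24}]+z_{14}\big([X^{23}]+[X^{14}]-[X^{13}]\big)$.

\subsection{Relation to earlier work}

Extending Vakil's degenerations \cite{Va}, Knutson \cite[Theorem 1.6]{Kn} proved a formula of the same shape as theorem \ref{thm:KT}, for interval positroid varieties and one choice of $B$. We have borrowed his terminology, although our tiles are different. The choice of $B$ matters, because permuting the $y_i$ destroys positivity; this difficulty comes up in \cite{KL}. Knutson and Zinn-Justin \cite{KZJ} gave a $K_T$-positive rule for Schubert products with separated descents. In ordinary cohomology, the classes of all positroid varieties can now be obtained from the general Schubert formul\ae\ of Lam \cite{La} and of Spink and Tewari \cite{ST26}. Chamber varieties go outside the class of positroid varieties (\S\ref{ssec:example}), and to our knowledge no positive formula for all of them was known even in ordinary cohomology.

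We do \emph{not} obtain a $K_T$-formula for every positroid variety. Cyclic intervals are not strongly separated, and our proof depends on wires crossing only once.

Several of the ideas below come from elsewhere. The strata $\Pi^\circ_\Delta$ are analogues of Deodhar's \cite{De}. Inserting coordinates into flags goes back to \cite{BS}, and was combined with divided differences to obtain positive cohomological expansions in \cite{ST25}. Deriving a $K$-theory rule as the $q\to0$ limit of a solvable model follows \cite{KZJ}. The operators we use are Jimbo's \cite{Ji}, fused as in \cite{KRS}. Keeping two different orders on the colors was suggested by the slopes of $K$-theoretic stable envelopes \cite{Ok}.

\subsection{Outline of the paper}

Proposition \ref{prop:strata} is proved in \S\ref{sec:chamber}, where we also lift the problem to the flag variety. In \S\ref{sec:erase} we take the lifted variety apart by erasing one wire at a time. In \S\ref{sec:rows} we show that one row of tiles accounts for one wire, and \S\ref{sec:main} assembles the rows.

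\section{Chamber varieties}\label{sec:chamber}

\subsection{The strata}

Call a wire a \defn{pivot} of $V$ at time $t$ if adding it to the set $W$ of wires below it increases $\dim(V\cap E_W)$. The equations of $\Pi^\circ_\Delta$ say that the pivots are the full wires.

\begin{proof}[Proof of proposition \ref{prop:strata}]
Fix a wiring diagram, and prescribe the pivots from left to right. Before the first crossing this defines a Schubert cell, of dimension $\#\{i<j:i\notin\mu,\ j\in\mu\}$. Let $Y$ be the locus obtained just before wires $i<j$ cross above the chamber $W$, and assume inductively that it is irreducible. For $V\in Y$ let $K$ be the projection of $V\cap E_{W\cup\{i,j\}}$ to $E_{\{i,j\}}$.

Unless $j$ is a pivot and $i$ is not, $K$ is a coordinate subspace and the pivots don't change. In the remaining case $K$ is spanned by $e_j+\xi e_i$, where $\xi$ is a regular function on $Y$. The pivots are unchanged if $\xi=0$, and change as at a dot if $\xi\ne0$. Wire $i$ has been below wire $j$ so far, so the group $e_j\mapsto e_j+se_i$ preserves $Y$. It translates $\xi$, and hence $Y\cong\{\xi=0\}\times\CC$. Both loci $\{\xi=0\}$ and $\{\xi\neq0\}$ are therefore irreducible, of codimensions $1$ and $0$.

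So the $\Pi^\circ_\Delta$ on a given wiring diagram partition $\Grkn$ into irreducible pieces of the stated dimensions. By a theorem of Leclerc and Zelevinsky \cite{LZ}, a family of sets is strongly separated if and only if its members are all chambers of one wiring diagram. Each locus in the definition of chamber varieties is thus a finite union of $\Pi^\circ_\Delta$, and each $\Pi^\circ_\Delta$ is such a locus.
\end{proof}

Let $Fl_n$ be the variety of complete flags $F=(F_1\subset\dots\subset F_n)$ in $\CC^n$. For any dot diagram $\Delta$, let $M_t$ be the set of marks before time $t$, and define
$$\Omega_\Delta:=\{F\in Fl_n\ :\ \dim(F_{|M_t|}\cap E_W)=f_t(W)\text{ for all $t$ and all chambers $W$ at time $t$}\}.$$
A general $i$-plane in $V$ has the $i$ highest pivots of $V$. A general $(k+i)$-plane containing $V$ acquires the $i$ highest nonpivots. Consequently,
\begin{equation}\label{eq:lift}
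\text{if $\Delta$ is Grassmannian, then $\overline{\Omega_\Delta}$ is the preimage of $\Pi_\Delta$ in $Fl_n$.}
\end{equation}

\subsection{A chamber variety that is not normal}\label{ssec:example}

Let $k=6$, $n=14$, and $W_i=\{2i-1,2i\}\cup\{9,\dots,14\}$ for $i=1,\dots,4$. These sets are strongly separated. Inside the locus where each $V\cap E_{W_i}$ is a line, consider the open set where the four lines are independent. It is irreducible, as its general point is the row span of a general matrix whose $i$th row is supported in $W_i$ for $i\le4$. So its closure $\Pi$ is a chamber variety.

Work in the chart where the last six columns form the identity matrix. There $\Pi$ is the image, under a proper map, of the irreducible variety parametrizing a $2$-plane $L\subset\CC^6$, four $3$-planes $Q_i\supset L$, and a choice of columns $2i-1,2i$ in $Q_i$. This map is birational, since generically $L$ is the intersection of the spans of columns $1,\dots,4$ and $5,\dots,8$. But when the four pairs of columns span four general lines in a $\PP^3$, the fiber consists of two points, one for each transversal. By Zariski's Main Theorem $\Pi$ is not normal. In particular it is not isomorphic to any positroid variety. This example is also our reason for defining $[X]$ using a resolution.

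\section{Reordering marks and erasing wires}\label{sec:erase}

For an interval $J\subseteq[n]$, let $\rho_J$ be the projection of $Fl_n$ that forgets each $F_i$ with $i,i+1\in J$. Put $\pi_J:=\rho_J^*\rho_{J*}$ on $K_T(Fl_n)$. Given $T$-invariant locally closed sets $Y,Y'$, say that $Y$ is a \defn{$J$-sweep} of $Y'$ if $\rho_J$ is injective on $Y'$, $\rho_J(Y)=\rho_J(Y')$, and $Y$ is dense in every fiber of $\rho_J$ that it meets. If $Y'$ is irreducible then so is $Y$, and
\begin{equation}\label{eq:sweep}
[\overline Y]=\pi_J[\overline{Y'}],\qquad \dim Y=\dim Y'+\binom{|J|}2.
\end{equation}
Indeed a resolution of $\overline{Y'}$ is also one of $\rho_J(\overline{Y'})$, and its pullback along the smooth map $\rho_J$ is one of $\overline Y$.

\subsection{Admissible orders}

For a mark $x$, let $A_x$ be the set of wires strictly below $x$, and $A_x^+$ the set of wires weakly below $x$. Say that $x$ is \defn{inside} a set $W$ if $A_x^+\subseteq W$, \defn{outside} $W$ if $W\subseteq A_x$, and \defn{comparable} to $W$ in either case.

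A total order $\prec$ on the marks is \defn{admissible} if
$$x\prec y\quad\implies\quad x<y\ \text{ or }\ A_x^+\subseteq A_y.$$
Fix such an order. If $x$ is the $i$th mark under $\prec$, then for $F\in Fl_n$ we put
$$\epsilon_x(W):=\dim(F_i\cap E_W)-\dim(F_{i-1}\cap E_W)\in\{0,1\}.$$
This weakly increases with $W$. Given a chamber $W$ at time $t$, a \defn{cut} for $(t,W)$ is an initial segment $M$ of $\prec$ such that every mark in $M\setminus M_t$ or $M_t\setminus M$ is comparable to $W$.

Let $\Omega(\Delta,\prec)$ be the set of flags satisfying, for all marks $x$ and all cuts $M$ for all $(t,W)$,
\begin{gather}
\epsilon_x(A_x)=0,\qquad\epsilon_x(A^+_x)=1,\tag{M}\\
\begin{split}
\dim(F_{|M|}\cap E_W)=f_t(W)&+\#\{x\in M\setminus M_t\text{ inside }W\}\\ &-\#\{x\in M_t\setminus M\text{ inside }W\}.
\end{split}\tag{R}
\end{gather}

\begin{Lemma}\label{lem:cuts}
Let $W$ be a chamber at time $t$.
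\begin{enumerate}
\item If $x<t<y$ and $A_y^+\subseteq A_x$, then $x$ is outside $W$ or $y$ is inside $W$.
\item There is a cut for $(t,W)$. If {\rm(M)} holds for all marks, then {\rm(R)} for one cut implies {\rm(R)} for every cut for $(t,W)$.
\item $\Omega(\Delta,<)=\Omega_\Delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Otherwise pick $i\in A_y^+\setminus W$ and $j\in W\setminus A_x$. Then $i\in A_x$ and $j\notin A_y^+$. So wire $i$ is below wire $j$ at the time of $x$, above it at $t$, and below it again at the time of $y$. The two wires cross twice, a contradiction.

(2) By (1) and admissibility, the incomparable marks before $t$ all precede, under $\prec$, the incomparable marks after $t$. So there is a cut. A mark $x$ between two cuts is comparable to $W$, and (M) gives $\epsilon_x(W)=1$ if $x$ is inside $W$ and $0$ if it is outside. Hence the two sides of (R) change by the same amount from one cut to another.

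(3) For the order $<$, the set $M_t$ is a cut, and its equation (R) is the one defining $\Omega_\Delta$. Comparing these equations just before and just after $x$ gives (M). Now use (2).
\end{proof}

\begin{Lemma}\label{lem:swap}
Let $x\prec y$ be the $i$th and $(i+1)$st marks, and assume $x<y$ and $A_y^+\subseteq A_x$. The order $\prec'$ obtained by exchanging them is admissible, and $\Omega(\Delta,\prec)$ is an $\{i,i+1\}$-sweep of $\Omega(\Delta,\prec')$.
\end{Lemma}

\begin{proof}
Admissibility is immediate. Suppose a cut for $(t,W)$ contains $x$ but not $y$. If neither mark were comparable to $W$, we would have $x<t<y$, contrary to lemma \ref{lem:cuts}(1). So we may remove $x$ or add $y$, obtaining a cut common to both orders. By lemma \ref{lem:cuts}(2), the two loci are therefore defined by the same conditions on the $F_j$, $j\ne i$, together with (M) for $x$ and $y$.

Let $K(W)$ be the image of $F_{i+1}\cap E_W$ in $F_{i+1}/F_{i-1}$, and let $L=F_i/F_{i-1}$. The $i$th mark has $\epsilon(W)=1$ iff $L\subseteq K(W)$. The $(i+1)$st has $\epsilon(W)=1$ iff $K(W)\not\subseteq L$. For either order, (M) for $x$ and $y$ forces
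$$K(A_y)\subseteq K(A_y^+)\subseteq K(A_x)\subseteq K(A_x^+)$$
to have dimensions $0,1,1,2$. Given those dimensions, (M) says exactly that $L\ne K(A_x)$ for the order $\prec$, and that $L=K(A_x)$ for the order $\prec'$.
\end{proof}

\subsection{Erasing the last wire}

Wire $n$ never ascends. So its marks and dots alternate,
$$x_0<g_1<x_1<\dots<g_r<x_r,$$
where $I:=\{x_0,\dots,x_r\}$ are the marks and $O:=\{g_1,\dots,g_r\}$ are the dots. Let $S$ be the set of marks below wire $n$, and $a:=|S|$. Erasing wire $n$ gives a dot diagram $\Delta'$ on $n-1$ wires, in which each $g_i$ has become a mark.

The set $C(t)$ of wires below wire $n$ shrinks as $t$ increases. Therefore, for the marks of either $\Delta$ or $\Delta'$,
\begin{equation}\label{eq:C}
\begin{array}{ll}
A_x^+\setminus\{n\}\subseteq C(t)&\text{if $x>t$ and $x$ is on or below wire $n$,}\\
A_x\supseteq C(t)&\text{if $x<t$ and $x$ is on or above wire $n$.}
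\end{array}
\end{equation}

Call an admissible order \defn{sorted} if it lists first $S$, then $I$, then the marks above wire $n$. Admissibility forces $x_0\prec\dots\prec x_r$, since $n\in A^+_{x_i}\setminus A_{x_j}$ for all $i,j$.

\begin{Lemma}\label{lem:sort}
Any admissible order can be sorted by the exchanges of lemma \ref{lem:swap}.
\end{Lemma}

\begin{proof}
If the order is not sorted, there are adjacent marks $x\prec y$ with $x$ in a later one of the three groups than $y$. Then $n\in A_x^+\setminus A_y$, so admissibility gives $x<y$. By \eqref{eq:C}, $A_y^+\setminus\{n\}\subseteq A_x$. If $n\in A_y^+$, then $x$ is above wire $n$ and so $n\in A_x$. Hence $A_y^+\subseteq A_x$, and we may exchange $x$ and $y$. This reduces the number of pairs that are out of order.
\end{proof}

Let $\iota:Fl_{n-1}\to Fl_n$ be the embedding
$$F'\longmapsto\big(F'_1,\ \dots,\ F'_{a+r},\ F'_{a+r}\oplus\CC e_n,\ \dots,\ F'_{n-1}\oplus\CC e_n\big).$$

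\begin{Proposition}\label{prop:erase}
Let $\prec$ be sorted, and order the marks of $\Delta'$ by replacing $x_0,\dots,x_r$ with $g_r,\dots,g_1$. This order $\prec'$ is admissible, and $\Omega(\Delta,\prec)$ is a $J$-sweep of $\iota(\Omega(\Delta',\prec'))$, where $J=\{a+1,\dots,a+r+1\}$.
\end{Proposition}

\begin{proof}
Suppose $x\prec'y$ and $y<x$. If neither is in $O$, the inclusion $A_x^+\subseteq A_y$ is inherited from $\Delta$. Otherwise $x$ is on or below wire $n$ and $y$ is on or above it, and the inclusion follows from \eqref{eq:C}. So $\prec'$ is admissible.

Call a cut $M$ for $(t,W)$ \emph{outer} if either $n\notin W$ and $M\subseteq S$, or $n\in W$ and $M\supseteq S\cup I$. If $n\notin W$ then $W\subseteq C(t)$, so by \eqref{eq:C} the marks before $t$ that are on or above wire $n$ are outside $W$. If $n\in W$ then $W\supseteq C(t)\cup\{n\}$, so the marks after $t$ that are on or below wire $n$ are inside $W$. Hence any cut $M$ yields an outer one, namely $M\cap S$ or $M\cup S\cup I$.

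For an outer cut put $M'=M$ in the first case, and $M'=(M\setminus I)\cup O$ in the second. The same observations, applied in $\Delta'$, show that $M'$ is a cut for $(t,W\setminus\{n\})$. On passing from $M$ to $M'$, the right side of (R) is unchanged in the first case. In the second it decreases by
$$f_t(\{n\})+\#\{i:x_i>t\}-\#\{i:g_i>t\},$$
which is $1$ because marks and dots alternate along wire $n$. Every chamber of $\Delta'$ receives a cut in this way. By lemma \ref{lem:cuts}(2), both loci can be defined using only these cuts.

Any $F\in\Omega(\Delta,\prec)$ satisfies
\begin{equation}\label{eq:split}
F_a\subseteq E_{[n-1]},\qquad e_n\in F_{a+r+1},
\end{equation}
because (M) gives $\epsilon_x([n-1])=1$ for $x\in S$, and $\epsilon_x(\{n\})=0$ for $x$ above wire $n$. For any $F$ satisfying \eqref{eq:split}, put $F'_i=F_i$ for $i\le a$, and $F'_i=F_{i+1}\cap E_{[n-1]}$ for $i\ge a+r$. In the latter range, $\dim(F_{i+1}\cap E_W)=1+\dim(F'_i\cap E_{W\setminus\{n\}})$ whenever $n\in W$. So the conditions (R) for outer cuts, and (M) for marks off wire $n$, hold for $F$ if and only if their counterparts hold for the partial flag $F'$. Assume that they do.

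It remains to examine (M) for $O$ and for $I$. By \eqref{eq:C}, $S$ is an outer cut for $(t,C(t))$, and $S\cup I$ is one for $(t,C(t)\cup\{n\})$. Subtracting their equations, we find that the image of $F'_{a+r}\cap E_{C(t)}$ in $F'_{a+r}/F'_a$ has dimension $\#\{i:g_i>t\}$. These images thus form a complete flag $K_0\subset\dots\subset K_r$.

For $g=g_{r+1-j}$, the sets $A_g,A_g^+$ give the images $K_{j-1},K_j$. By induction on $j$, (M) holds for all of $O$ exactly when $F'_{a+j}/F'_a=K_j$ for all $j$. So $F'$ has a unique completion in $\Omega(\Delta',\prec')$.

Finally, in $F_{a+r+1}/F_a=K_r\oplus\CC e_n$ the sets $A_{x_i},A^+_{x_i}$ give the images $K_{r-i}$ and $K_{r-i}\oplus\CC e_n$. For a general flag in this space, a subspace of dimension $d$ has $\epsilon=1$ at exactly the last $d$ steps. As $x_i$ is the $(i+1)$st step of $r+1$, (M) holds for all of $I$ on a dense subset of the fiber of $\rho_J$.
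\end{proof}

By induction on $n$, every $\Omega(\Delta,\prec)$ is irreducible, and the class of its closure is obtained from the class of a point by applying operators $\pi_J$ and $\pi_J\iota_*$. This is not yet a positive formula, since in the Schubert basis $\pi_J$ creates cancellation. We will avoid it by using a different basis for each order $\prec$.

\section{Rows of tiles as operators}\label{sec:rows}

\subsection{Three identities}

Let $\KK$ be the fraction field of $K_T(pt)$, and put $Y_i:=\exp(y_i)$. Let $\VV$ be the $\KK(q)$-vector space whose basis is the colors. Define $H$ on $\VV\otimes\VV$ by $H\ket{cc}=\ket{cc}$ and, for $c<d$,
$$H\ket{cd}=q\ket{dc},\qquad H\ket{dc}=q\ket{cd}+(1-q^2)\ket{dc}.$$
Let $\bar H:=H-(1-q^2)=q^2H^{-1}$. The operators $H_i$, acting on the factors $i,i+1$ of a tensor power, satisfy the braid relations \cite{Ji}. Their joint $(-q^2)$-eigenspace $\Lambda^h\subseteq\VV^{\otimes h}$ has a basis indexed by the $h$-element sets $U$ of colors,
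$$v_U=\sum_{w\text{ an ordering of }U}(-q)^{\mathrm{inv}(w)}\ket w.$$
The inclusion $\Lambda^{h+1}\subseteq\VV\otimes\Lambda^h$ is given by
\begin{equation}\label{eq:turn}
v_U=\sum_{c\in U}(-q)^{|U_{<c}|}\ c\otimes v_{U\setminus\{c\}}.
\end{equation}
On $\VV^{\otimes(h+1)}$ define
$$L_h(z):=q^{1-h}\big(H_1\cdots H_h-z\,\bar H_1\cdots\bar H_h\big).$$
Conjugation by either product takes $H_i$ to $H_{i+1}$ for $i<h$. So $L_h(z)$ maps $\Lambda^h\otimes\VV$ to $\VV\otimes\Lambda^h$.

\begin{Lemma}\label{lem:L}
\begin{enumerate}
\item On $\Lambda^h\otimes\VV$, the nonzero matrix entries of $L_h(z)$ are as follows, where $b=|U_{<c}|-|U_{<d}|$:
$$
\begin{array}{rcll}
v_U\otimes c&\mapsto&c\otimes v_U:&
\begin{cases}1-q^2z&\text{if }c\in U,\\ q(1-z)&\text{if }c\notin U,\end{cases}\\[16pt]
v_{U\sqcup\{c\}}\otimes d&\mapsto&c\otimes v_{U\sqcup\{d\}}:&
\begin{cases}(1-q^2)(-q)^b&\text{if }c>d,\\ (1-q^2)(-q)^bz&\text{if }c<d.\end{cases}
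\end{array}
$$
\item On $\VV^{\otimes(h+2)}$,
$$(L_1(z)\otimes1)(1\otimes L_h(xz))(L_h(x)\otimes1)=(1\otimes L_h(x))(L_h(xz)\otimes1)(1\otimes L_1(z)).$$
\item On $\Lambda^{h+1}\otimes\VV$,
$$(L_1(z)\otimes1)(1\otimes L_h(q^{-2}z))=q(1-q^{-2}z)\,L_{h+1}(z).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The matrix of $H$ is symmetric. So the coefficient of $c\otimes v_{U'}$ in $H_1\cdots H_h\,\eta$ is the dot product of $\eta$ with $H_h\cdots H_1\ket{c\,s_1\cdots s_h}$, where $s_1<\dots<s_h$ are the elements of $U'$. In the latter vector $c$ travels to the right. It may pass all the $s_i$, with weight $q^h$ if $c\notin U'$ and $q^{h-1}$ if $c\in U'$. Or it may take the place of some $d=s_i<c$, which then passes the remaining letters, with weight $(1-q^2)q^{h-1}$. In this case the first $h$ letters either contain $c$ twice, and contribute nothing, or have one inversion for each $s_j$ strictly between $d$ and $c$.

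For $\bar H_1\cdots\bar H_h$, list $U'$ in decreasing order instead. Passing all the letters has weight $q^h$ if $c\notin U'$ and $q^{h+1}$ if $c\in U'$. Taking the place of some $d>c$ has weight $-(1-q^2)q^{h-1}$, and removes one inversion for each letter strictly between $c$ and $d$. Combining the two computations gives (1).

(2) Let $G=H_1\cdots H_h$ and $G'=H_2\cdots H_{h+1}$, and let $\bar G,\bar G'$ be the same products with bars. Conjugation by $H_1G'=GH_{h+1}$ takes $G$ to $G'$ and $\bar G$ to $\bar G'$. So does conjugation by $\bar H_1\bar G'=\bar G\bar H_{h+1}$. As $H-\bar H$ is a scalar, it follows that $G'G$ and $\bar G'\bar G$ each intertwine $H_{h+1}-z\bar H_{h+1}$ with $H_1-z\bar H_1$. This matches the coefficients of $x^0$ and $x^2$.

For $Q=G'\bar G$ and $Q'=\bar G'G$, it also follows that $H_1Q=Q'H_{h+1}$ and $\bar H_1Q'=Q\bar H_{h+1}$. The coefficient of $x$ asks for
$$(H_1-z\bar H_1)(Q+zQ')=(zQ+Q')(H_{h+1}-z\bar H_{h+1}).$$
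Its coefficients of $z^0$ and $z^2$ are the two relations just found. Its coefficient of $z$ follows from them on substituting $H=\bar H+(1-q^2)$.

(3) Expanding, the difference of the two sides is a scalar multiple of
$$(H_1-q^2\bar H_1)(G'-\bar G')=(1-q^2)q^{h-1}\,(H_1+q^2)\,(1\otimes L_h(1)).$$
This is zero if $h=0$. For $h>0$, comparing (1) with \eqref{eq:turn} shows that on $\Lambda^h\otimes\VV\subseteq\VV\otimes\Lambda^{h-1}\otimes\VV$ we have $L_h(1)=(1-q^2)(1\otimes\nu)$. Here $\nu(v_U\otimes d)$ is $(-q)^{-|U_{<d}|}v_{U\sqcup\{d\}}$ if $d\notin U$, and $0$ otherwise. Thus $1\otimes L_h(1)$ leaves the first two tensor factors alone, and $H_1+q^2$ kills $\Lambda^{h+1}\otimes\VV$.
\end{proof}

\subsection{A model for $K_T(Fl_m)$}

Let $R(z):=L_1(z)/(1-q^2z)$. It acts by $1$ and by $(z-q^2)/(1-q^2z)$ on the two eigenspaces of $H$, so $R(z)R(z^{-1})=1$. Lemma \ref{lem:L}(2) for $h=1$ is its Yang--Baxter equation.

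For each ordering $u=(u_1,\dots,u_m)$ of $[m]$, take a copy of $\VV^{\otimes m}$, with basis vectors $\ket w_u$. If $u'$ is obtained from $u$ by changing adjacent entries $i,j$ to $j,i$, map the copy for $u$ to the copy for $u'$ by $R(Y_i/Y_j)$ in those two factors. By the two identities just noted, these maps consistently identify all the copies with a single space $\calH_m$.

Now take $m$ distinct colors, in any order $c_1\prec\dots\prec c_m$. For a rearrangement $w$ of them, let $\ell(w)$ be its number of inversions under $\prec$, and put $\kket w_u:=q^{\ell(w)}\ket w_u$. In this basis the entries of $R(z)$ lie in the local ring $\KK[q]_{(q)}$, and
\begin{equation}\label{eq:R0}
R(z)\kket{\cdots cd\cdots}\equiv z^{[c<d]}\,\kket{\cdots cd\cdots}+[c\prec d]\,(1-z)\,\kket{\cdots dc\cdots}\pmod q,
\end{equation}
where a bracketed statement means $1$ if true and $0$ if false. So the $\KK[q]_{(q)}$-span $\calL_\prec\subset\calH_m$ of the $\kket w_u$ is independent of $u$.

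The vectors $p_u:=\ket{c_1\cdots c_m}_u$, as $u$ varies, are another basis of $\calL_\prec$. To see this, rewrite $p_u$ in a fixed ordering $u^0$, using as few exchanges as possible. Then $p_u$ is a unit times $\kket w_{u^0}$, where $w$ has $c_i$ at the place that $u_i$ occupies in $u^0$, plus terms with fewer inversions.

Let $F^u$ be the coordinate flag whose $i$th step is $E_{\{u_1,\dots,u_i\}}$. The classes of these points are a basis of localized $K$-theory, so there is an isomorphism
$$\phi_\prec:\ K_T(Fl_m)\otimes\KK\ \longrightarrow\ \calL_\prec/q\calL_\prec,\qquad [F^u]\mapsto p_u.$$
Let $B_u$ be the stabilizer of $F^u$. Let $X_u^w$ be the closure of the $B_u$-orbit of the coordinate flag whose $i$th step is spanned by the $e_{u_j}$ with $w_j\preceq c_i$. It has dimension $\ell(w)$.

\begin{Lemma}\label{lem:model}
\begin{enumerate}
\item If $\prec$ agrees with $<$, then $\phi_\prec[X_u^w]=\kket w_u$ for all $u$ and $w$.
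\item Let $\prec$ be arbitrary, and let $J$ be an interval on which the $c_i$ increase under $<$. Then $\phi_\prec(\pi_J[F^u])=\kket{w_J}_u$, where $w_J$ is the word $c_1\cdots c_m$ with the part indexed by $J$ reversed.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $u,u'$ be as above, and $z=Y_i/Y_j$. Suppose $w$ has $c<d$ in the two places concerned, and $w'$ has them exchanged. The minimal parabolic $\mathcal P$ containing $B_u$ and $B_{u'}$ preserves $X_u^{w'}=X_{u'}^{w'}$. The map $\mathcal P\times^{B_u}X^w_u\to X^{w'}_u$ is birational, and both sides have rational singularities. On $\mathcal P/B_u=\PP(E_{\{i,j\}})$ we have $[\CC e_i]=z[\CC e_j]+(1-z)[\PP^1]$. Pulling back and pushing forward,
$$[X_u^w]=z[X_{u'}^w]+(1-z)[X_{u'}^{w'}],\qquad [X_u^{w'}]=[X_{u'}^{w'}].$$
These are the relations \eqref{eq:R0}. So the linear map $[X_u^w]\mapsto\kket w_u$ is independent of $u$. Taking $w=c_1\cdots c_m$, we see that it sends each $[F^u]$ to $p_u$.

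(2) The class $\pi_J[F^u]$ is that of the fiber of $\rho_J$ through $F^u$, a smaller flag variety. Its fixed points are obtained by permuting the entries of $u$ indexed by $J$. The corresponding operators $R$ involve only the tensor factors indexed by $J$. So the claim is (1) for the smaller flag variety and its longest word.
\end{proof}

\begin{Lemma}\label{lem:swapop}
In the setting of lemma \ref{lem:swap}, multiplication by $q$ maps $\calL_{\prec'}$ into $\calL_\prec$, and modulo $q$ it induces $\pi_{\{i,i+1\}}$.
\end{Lemma}

\begin{proof}
It takes the vector $p_u=\ket{\cdots yx\cdots}_u$ of $\calL_{\prec'}$ to the vector $\kket{\cdots yx\cdots}_u$ of $\calL_\prec$. Since $x<y$, lemma \ref{lem:model}(2) applies.
\end{proof}

\subsection{The row operator}

Fix $m$ and an ordering $u$ of $[m]$. Let $u^-$ be $u$ with $m$ deleted. We define a map $\calT_m$ from the copy of $\VV^{\otimes(m-1)}$ for $u^-$ to the copy of $\VV^{\otimes m}$ for $u$. Tensor on the left with $v_{S_m\cup I_m}$, and then move this new factor to the right:
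\begin{itemize}
\item pass each $j$ that precedes $m$ in $u$ using $L(\zeta)/(1-q^2\zeta)$, where $\zeta=Y_m/Y_j$,
\item split off the tensor factor for $m$ using \eqref{eq:turn}, and
\item pass each remaining $j$ using $L(q^{-2}\zeta)/\big(q(1-q^{-2}\zeta)\big)$, where again $\zeta=Y_m/Y_j$.
\end{itemize}
Finally take the coefficient of $v_{S_m\cup O_m}$. Here $L$ means $L_h$ for the current exterior degree $h$.

Lemma \ref{lem:L}(2) shows that $\calT_m$ is compatible with exchanging adjacent entries of $u$ other than $m$. Lemma \ref{lem:L}(3) shows that it is compatible with exchanging $m$ and a neighbor. Hence \emph{$\calT_m:\calH_{m-1}\to\calH_m$ does not depend on $u$.}

By lemma \ref{lem:L}(1) and \eqref{eq:turn}, the matrix entries of $\calT_m$ are given by tilings of row $m$, with the columns in the order $u$. The North and South labels determine all the others, so each entry comes from at most one tiling. West of the turn, the variable $z$ in the table of \S\ref{ssec:dreams} is $\zeta$. East of the turn it is $\zeta^{-1}$, and the operator used there is $-qz\,L(q^{-2}z^{-1})/(1-q^2z)$. Comparing with that table, each tile contributes
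\begin{equation}\label{eq:tile}
(-q)^{\text{charge}}\cdot q^{[\text{the tile is equivariant}]}\cdot\text{weight}\cdot\big(1+O(q^2)\big).
\end{equation}

Let $\Delta_m$ be the result of erasing wires $n,n-1,\dots,m+1$ from $\Delta$. Its sets $S,I,O$ are the sets $S_m,I_m,O_m$ of \S\ref{ssec:dreams}.

\begin{Proposition}\label{prop:rowop}
Apply proposition \ref{prop:erase} to $\Delta_m$, and let $N=\binom{r+1}2$. Then $q^N(-q)^{-\gamma_m}\calT_m$ maps $\calL_{\prec'}$ into $\calL_\prec$, and modulo $q$ it induces $\pi_J\iota_*$.
\end{Proposition}

\begin{proof}
It suffices to check this on each basis vector $p_{u^-}$. We are free to choose $u$, so insert $m$ after the first $a+r$ entries of $u^-$. Then $\iota(F^{u^-})=F^u$. The South side of the row reads: the colors of $S$, then $g_r,\dots,g_1$, then (after the turn) the marks above wire $m$.

The first $a$ tiles are crossings of weight $1$, because their South colors already belong to the West set. The tiles after the turn are also crossings of weight $1$. Indeed, working from the East, elbows would put a mark above wire $m$ into $S\cup O$. The tiles in between must pick up all of $O$ and put down all of $I$. So the tilings are indexed by the permutations $\sigma$ of $\{0,\dots,r\}$: the tile over $g_i$ has North label $x_{\sigma(i)}$, and the turn has North label $x_{\sigma(0)}$.

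The set $U$ in the tile with North label $x_{\sigma(i)}$ is
$$S\cup\{x_{\sigma(j)}:j<i\}\cup\{g_j:j>i\}.$$
Now $g_j<x_s$ if and only if $j\le s$. The elements of $S$ contribute $\gamma_m$ to the total charge, and the other elements contribute
\begin{multline*}
\#\{j<i:\sigma(j)<\sigma(i)\}+\#\{i<j:j\le\sigma(i)\}-\#\{j<i:\sigma(j)<i\}\\
=(N-\mathrm{inv}\,\sigma)+D-(N-D)=2D-\mathrm{inv}\,\sigma,
\end{multline*}
where $D:=\sum_i\max(\sigma(i)-i,0)$. There are no equivariant tiles, and the North word $w$ has $\ell(w)=N-\mathrm{inv}\,\sigma$.

By \eqref{eq:tile}, the coefficient of $\kket w_u$ in $q^N(-q)^{-\gamma_m}\calT_m\,p_{u^-}$ is therefore $q^{2D}$ times a unit. Here $D\ge0$, with equality only for the identity permutation. For the identity we have $w=w_J$, and all weights are $1$ because $x_i>g_i$, so the coefficient is $1+O(q^2)$. Thus $p_{u^-}$ maps to $\kket{w_J}_u$ modulo $q\calL_\prec$. By lemma \ref{lem:model}(2), this is $\phi_\prec(\pi_J[F^u])$.
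\end{proof}

\section{The main theorems: chamber pipe dreams as a record of erasing}\label{sec:main}

We first prove a formula in the flag variety, in which the marks may lie anywhere. Let $u$ list $[n]$ in the order $\lhd$. Order the marks by time, and abbreviate $X^w:=X^w_u$.

\begin{Theorem}\label{thm:flag}
Let $\Delta$ be any dot diagram. Every tiling $P$ satisfies
$$\fus(P)\le\dim\Omega_\Delta+\eqv(P)-\ell(w(P)).$$
Summing over the tilings for which equality holds,
$$[\overline{\Omega_\Delta}]=\sum_P(-1)^{\fus(P)}\,wt_K(P)\ [X^{w(P)}]\qquad\text{in }K_T(Fl_n).$$
\end{Theorem}

\begin{proof}
Start from $\Omega_\Delta=\Omega(\Delta,<)$. Alternately sort the order (lemma \ref{lem:sort}) and erase the last wire (proposition \ref{prop:erase}), until no wires remain. Read backwards, this builds $\Omega_\Delta$ from a point by a sequence of sweeps.

To each step attach its operator from lemma \ref{lem:swapop} or proposition \ref{prop:rowop}. By \eqref{eq:sweep}, the factors $q$ and $q^N$ in these operators record the increase in dimension. So their composite, applied to $1\in\calH_0$, is
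$$q^{\dim\Omega_\Delta}\,(-q)^{-\sum_m\gamma_m}\ \calT_n\cdots\calT_1(1)\ \in\ \calL_<.$$
Again by \eqref{eq:sweep}, its reduction modulo $q$ is $\phi_<[\overline{\Omega_\Delta}]$.

Write each operator as a matrix in the bases $\kket w$, always ordering the columns by $\lhd$. The operators of lemma \ref{lem:swapop} are diagonal. Each nonzero entry of the others comes from a single tiling of one row. So the nonzero terms in the matrix product correspond to the tilings $P$. By \eqref{eq:tile}, the term for $P$ is
$$(-1)^{\fus(P)}\ q^{\dim\Omega_\Delta+\eqv(P)-\ell(w(P))-\fus(P)}\ wt_K(P)\,\big(1+O(q^2)\big)\ \kket{w(P)}_u.$$
Every entry of every matrix lies in $\KK[q]_{(q)}$, so this exponent of $q$ is nonnegative. Now set $q=0$ and apply lemma \ref{lem:model}(1).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:KT}]
By \eqref{eq:lift} and smooth base change, $[\Pi_\Delta]$ pulls back to $[\overline{\Omega_\Delta}]$. The class $[X^\lambda]$ pulls back to $[X^w]$, where $w$ has the first $k$ marks in decreasing order in the columns $\lambda$, and the other marks in decreasing order in the other columns. Both dimensions increase by $\binom k2+\binom{n-k}2$. So the coefficient of $[X^w]$ in theorem \ref{thm:flag} is the sum over the chamber pipe dreams with $\lambda(P)=\lambda$.

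For such a $P$,
$$(-1)^{\fus(P)}wt_K(P)=(-1)^{\dim\Pi_\Delta-\dim X^\lambda}\cdot(-1)^{\eqv(P)}wt_K(P).$$
The last factor is a product of terms $z_{ij}$ and $z_{ij}-1$. Each $z_{ij}$ is a product of terms $1+(\exp(-\alpha)-1)$ with $\alpha$ simple, which gives the asserted positivity.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:HT}]
Apply the equivariant Chern character to theorem \ref{thm:KT}. The left side begins with the fundamental class, in degree $\operatorname{codim}\Pi_\Delta$. The summand for $P$ begins with $(-1)^{\fus(P)}\prod(y_i-y_j)\,[X^{\lambda(P)}]$, in degree
$$\eqv(P)+\operatorname{codim}X^{\lambda(P)}=\operatorname{codim}\Pi_\Delta+\fus(P).$$
The leading terms with the least value of $\fus(P)$ have a common sign, and their coefficients are products of positive roots, so they cannot cancel. That least value is therefore $0$, and those terms add up to the fundamental class.
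\end{proof}

\begin{thebibliography}{KZJ26}

\bibitem[AGM11]{AGM} {\sc D. Anderson, S. Griffeth, E. Miller:}
Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces.
J. Eur. Math. Soc. 13 (2011), 57--84.

\bibitem[BS98]{BS} {\sc N. Bergeron, F. Sottile:}
Schubert polynomials, the Bruhat order, and the geometry of flag manifolds.
Duke Math. J. 95 (1998), 373--423.

\bibitem[De85]{De} {\sc V. Deodhar:}
On some geometric aspects of Bruhat orderings I.
Invent. Math. 79 (1985), 499--511.

\bibitem[Ji86]{Ji} {\sc M. Jimbo:}
A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation.
Lett. Math. Phys. 11 (1986), 247--252.

\bibitem[Kn14]{Kn} {\sc A. Knutson:}
Schubert calculus and shifting of interval positroid varieties.
arXiv:1408.1261.

\bibitem[KLS13]{KLS} {\sc A. Knutson, T. Lam, D. Speyer:}
Positroid varieties: juggling and geometry.
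Compos. Math. 149 (2013), 1710--1752.

\bibitem[KL15]{KL} {\sc A. Knutson, M. Lederer:}
A $K_T$-deformation of the ring of symmetric functions.
arXiv:1503.04070.

\bibitem[KZJ26]{KZJ} {\sc A. Knutson, P. Zinn-Justin:}
Schubert puzzles and integrability III: separated descents.
Electron. J. Combin. 33 (2026), Paper No. 4.39. arXiv:2306.13855.

\bibitem[KRS81]{KRS} {\sc P. Kulish, N. Reshetikhin, E. Sklyanin:}
Yang--Baxter equation and representation theory I.
Lett. Math. Phys. 5 (1981), 393--403.

\bibitem[La26]{La} {\sc T. Lam:}
A combinatorial rule for Schubert multiplication.
arXiv:2612.22673.

\bibitem[LZ98]{LZ} {\sc B. Leclerc, A. Zelevinsky:}
Quasicommuting families of quantum Pl\"ucker coordinates.
Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 85--108.

\bibitem[Ok15]{Ok} {\sc A. Okounkov:}
Lectures on $K$-theoretic computations in enumerative geometry.
arXiv:1512.07363.

\bibitem[ST25]{ST25} {\sc H. Spink, V. Tewari:}
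Richardson tableaux and Schubert positivity. Preprint, 2025.

\bibitem[ST26]{ST26} {\sc H. Spink, V. Tewari:}
A nonnegative formula for Schubert structure constants.
arXiv:2612.18835.

\bibitem[Va06]{Va} {\sc R. Vakil:}
A geometric Littlewood--Richardson rule.
Ann. of Math. 164 (2006), 371--422.

\end{thebibliography}
\end{document}
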